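\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Stationary Sets and Hereditary Normality]
{Stationary Sets and Hereditary Normality in Paratopological Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{paratopological group, semitopological group, hereditarily normal, pseudocharacter, stationary set}
\subjclass{54H11, 22A05, 54D15, 54D20}

\begin{abstract}
We give a short proof that no hereditarily normal paratopological group contains a stationary subset of a regular uncountable cardinal. This implies the theorem of Buzyakova and Vural on stationary sets in groups and answers their question whether the statement holds without the Generalized Continuum Hypothesis. A separate argument extends their theorem, with its original conclusion, to semitopological groups.
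\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Buzyakova and Vural \cite[Theorem 2.4]{BV}, continuing the work in \cite{Buz1}, proved that a paratopological group containing a stationary subset of a regular uncountable cardinal $\kappa$ fails to be hereditarily normal or fails to be hereditarily collectionwise Hausdorff. They obtained the first alternative under the Generalized Continuum Hypothesis and asked whether it holds in ZFC. Their proof finds a product $L\times S$ on which multiplication is injective, and then analyzes the image of this product through three claims and two cases.

In this note we prove the first alternative in ZFC, by a shorter argument that needs no product and no case distinction. We just count the neighborhoods needed to cut out the neutral element. An initial segment of the stationary set is a convergent transfinite sequence, and under hereditary normality this makes fewer than $\kappa$ neighborhoods suffice. Pressing down on the whole set shows that they do not suffice.

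Both steps have predecessors. The first is Kat\v etov's argument \cite{Kat}, which is also used in \cite{BV}. We follow the form given to it by Buzyakova \cite[Theorem 2.3]{Buz2}, who showed that a hereditarily normal topological group with a non-trivial convergent sequence has a $G_\delta$-diagonal. The second adapts the well-known proof that the diagonal of a stationary subset of $\kappa$ is not an intersection of fewer than $\kappa$ open sets. That proof can be found in Lipin and Reznichenko \cite[Section 3]{LR}, who show that semitopological groups that are generalized ordered spaces are hereditarily paracompact. Once the main proof is complete, we add an independent argument that extends their result to monotonically normal groups.

Our terminology is that of \cite{Eng} and \cite{Kun}. Spaces are $T_1$, so normal spaces are Hausdorff. A group with a topology is {\it paratopological} if its multiplication is continuous, and {\it semitopological} if its multiplication is separately continuous. In both cases translations are homeomorphisms. The neutral element is $e$, and a bar denotes closure in the group. Sets of ordinals carry the topology inherited from the order topology, and $(\alpha,\beta]_S$ stands for $(\alpha,\beta]\cap S$, with the same convention for other intervals. We identify a set of ordinals with its homeomorphic copy in a group. Products and inverses of its elements are always taken in the group.

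\section{Results}\label{S:Results}

Throughout, $\kappa$ is a regular uncountable cardinal and $S$ is a stationary subset of $\kappa$. We rely on three textbook facts.

\begin{description}
\item[{\rm F1}] If neither of two subsets of a hereditarily normal space meets the closure of the other, then they have disjoint open neighborhoods.
\item[{\rm F2}] Any family of fewer than $\kappa$ unbounded subsets of $\kappa$ has arbitrarily large common limit points in $S$.
\item[{\rm F3}] If a neighborhood $O_\alpha$ is assigned to each $\alpha\in S$, then there are $\gamma<\kappa$ and an unbounded $T\subset S$ such that $(\gamma,\alpha]_S\subset O_\alpha$ for all $\alpha\in T$.
\end{description}

\noindent
For F1 see \cite[Theorem 2.1.7]{Eng}. Fact F2 holds because the common limit points form a closed unbounded subset of $\kappa$. Fact F3 is the Pressing Down Lemma, applied to a choice of $f(\alpha)<\alpha$ with $(f(\alpha),\alpha]_S\subset O_\alpha$ for each non-zero $\alpha\in S$.

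Our first lemma is the argument of \cite{Kat} and \cite{Buz2}, arranged so that it applies to any non-closed set.

\begin{lem}\label{lem:upper}
Let $G$ be a hereditarily normal paratopological group, let $L\subset G$, and let $e\in\overline L\setminus L$. Then $\overline L$ contains an intersection of at most $|L|$ neighborhoods of $e$.
\end{lem}

\begin{proof}
For each $x\in L$ choose an open $V_x\ni e$ with $x\notin\overline{V_x}$, and put
$$
F=\Bigl(\bigcap_{x\in L}V_x\Bigr)\setminus\overline L .
$$
Then $F$ misses $\overline L$ and $L$ misses $\overline F$. By F1, there is an open $W\supset L$ whose closure misses $F$.

The sets $V_x\cap x^{-1}W$, where $x\in L$, are neighborhoods of $e$. Let $g$ belong to all of them. Then $Lg\subset W$. Since $e\in\overline L$, we get $g\in\overline{Lg}\subset\overline W$, so $g\notin F$. As $g$ lies in every $V_x$, this means that $g\in\overline L$.
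\end{proof}

\begin{lem}\label{lem:lower}
If a paratopological group $G$ contains $S$, then $\{e\}$ is not an intersection of fewer than $\kappa$ neighborhoods of $e$.
\end{lem}

\begin{proof}
Let $U_i$, $i\in I$, be neighborhoods of $e$, where $|I|<\kappa$. For each $i$ choose an open $V_i\ni e$ with $V_iV_i\subset U_i$. By F3, there are $\gamma_i<\kappa$ and an unbounded $T_i\subset S$ such that
$$
(\gamma_i,\alpha]_S\subset\alpha V_i\quad\text{for all }\alpha\in T_i .
$$
Pick $\beta\in S$ above all the $\gamma_i$. By F2, the sets $T_i$ have a common limit point $\delta\in S$ above $\beta$. For each $i$, the neighborhood $\delta V_i\cap(\beta,\delta]_S$ of $\delta$ in $S$ contains some $\alpha\in T_i$. Since $\gamma_i<\beta<\alpha$, we have
$$
\beta\in\alpha V_i\subset\delta V_iV_i\subset\delta U_i .
$$
Thus $\delta^{-1}\beta$, which differs from $e$, belongs to every $U_i$.
\end{proof}

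The two lemmas together give the main result.

\begin{thm}\label{thm:main}
If a paratopological group $G$ contains a stationary subset $S$ of a regular uncountable cardinal $\kappa$, then $G$ is not hereditarily normal. In particular, $G$ is not hereditarily collectionwise normal.
\end{thm}

\begin{proof}
Assume that $G$ is hereditarily normal. By F2, some $\lambda\in S$ is a limit point of $S$. After translating our copy of $S$, we may assume that $\lambda$ is the point $e$. For each ordinal $\alpha<\lambda$ put $L_\alpha=(\alpha,\lambda)_S$, so that $e\in\overline{L_\alpha}\setminus L_\alpha$. Every neighborhood of $e$ contains some $L_\alpha$, and $G$ is Hausdorff. Hence
$$
\bigcap_{\alpha<\lambda}\overline{L_\alpha}=\{e\}.
$$
By Lemma \ref{lem:upper}, each $\overline{L_\alpha}$ contains an intersection of at most $|\lambda|$ neighborhoods of $e$. Therefore $\{e\}$ is an intersection of at most $|\lambda\times\lambda|<\kappa$ neighborhoods of $e$, contrary to Lemma \ref{lem:lower}.
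\end{proof}

Theorem \ref{thm:main} gives both conclusions of \cite[Theorem 2.4]{BV} and removes the Generalized Continuum Hypothesis from \cite[Theorem 2.5]{BV}. This completes our main task.

\bigskip
The rest of the note is a supplement. Joint continuity was used above only to choose the sets $V_i$ in Lemma \ref{lem:lower}. For the weaker conclusion of \cite[Theorem 2.4]{BV} it can be avoided altogether. The claim in the next proof is a separately continuous counterpart of Claims 1 and 2 in \cite[Lemma 2.3]{BV}.

\begin{thm}\label{thm:semi}
A semitopological group $G$ that contains $S$ cannot be both hereditarily normal and hereditarily collectionwise Hausdorff.
\end{thm}

\begin{proof}
Assume that $G$ has both properties, and write $S_\gamma=(\gamma,\kappa)_S$.

\medskip\noindent
{\it Claim. For each $x\ne e$ there is $\gamma<\kappa$ such that $xS_\gamma$ misses $\overline{S_\gamma}$.}

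\smallskip\noindent
Since $G$ is Hausdorff, each $\alpha\in S$ has an open neighborhood $O_\alpha$ in $G$ that misses $xO_\alpha$. Take $\gamma$ and $T$ as in F3, and suppose that $\beta\in S_\gamma$ and $x\beta\in\overline{S_\gamma}$. For every $\alpha\in T$ above $\beta$, the neighborhood $xO_\alpha$ of $x\beta$ misses $(\gamma,\alpha]_S$, so $x\beta\in\overline{S_\alpha}$. Thus every neighborhood of $x\beta$ meets $S$ in an unbounded set. At most one point of $G$ has this property, since two such points would have disjoint closed neighborhoods, contrary to F2. So there is at most one such $\beta$, and raising $\gamma$ above it proves the claim.

\medskip
Let $\lambda\in S$ be a limit point of $S$ and put $L=\lambda^{-1}[0,\lambda)_S$. Then $|L|<\kappa$ and $e\in\overline L\setminus L$. Keeping $L$ fixed, we use the claim to replace $S$ by a final segment for which $LS$ misses $\overline S$. The set $D$ of isolated points of $S$ is unbounded, and it is closed and discrete in $Y=D\cup LS$. Choose pairwise disjoint sets $U_d\ni d$, for $d\in D$, that are open in $Y$. By normality, $D$ has an open neighborhood $W$ in $Y$ whose closure in $Y$ lies in $\bigcup_{d\in D}U_d$.

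Each $d\in D$ is in the closure of $Ld\subset Y$, so $x_dd\in W\cap U_d$ for some $x_d\in L$. Since $|L|<\kappa$, the elements $x_d$ have the same value $x$ for all $d$ in an unbounded set $J\subset D$. By F2, $J$ has a limit point $\delta\in S$. Then $x\delta\in Y$ is a limit point of $xJ\subset W$, and so it lies in some $U_d$. But $U_d$ contains at most one point of $xJ$, a contradiction.
\end{proof}

We do not know whether Theorem \ref{thm:main} itself holds for semitopological groups.

For the final statement, recall that monotone normality is hereditary and implies collectionwise normality \cite{HLZ}. Recall also the theorem of Balogh and Rudin \cite{BalRud}: every non-paracompact monotonically normal space has a closed subspace homeomorphic to a stationary subset of a regular uncountable cardinal.

\begin{cor}\label{cor:MN}
Every monotonically normal semitopological group is hereditarily paracompact.
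\end{cor}

\begin{proof}
Such a group is hereditarily collectionwise normal. By Theorem \ref{thm:semi}, it contains no stationary subset of a regular uncountable cardinal. Now apply the Balogh--Rudin theorem to each of its subspaces.
\end{proof}

Corollary \ref{cor:MN} was proved in \cite[Theorem 2.6]{BV} for paratopological groups, where Theorem \ref{thm:main} can replace Theorem \ref{thm:semi}, and in \cite{LR} for groups that are generalized ordered spaces.

\end{document}
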